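# A short proof of the bidendriform self-duality of Word Quasisymmetric Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mlodecki constructed an explicit bidendriform isomorphism between the Hopf algebra WQSym and its dual. His proof uses several families of forests and the structure theorems of Chapoton, Ronco and Foissy. We prove the same theorem, for the same map, with neither ingredient. Both algebras lie in one algebra of 0/1 matrices, where the two bases he constructs become parts of a single basis. A comparison of leading terms replaces the structure theorems. The isomorphism is the restriction of an automorphism which transposes certain blocks of a matrix in place.

## Introduction

Many combinatorial Hopf algebras are isomorphic to their duals. For the algebra FQSym of permutations the reason is visible, since the transpose of a permutation matrix is again a permutation matrix. This argument fails for the algebra WQSym of packed words, whose matrices are not stable under transposition.

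Self-duality nevertheless holds. Novelli and Thibon [NT] showed that WQSym is a bidendriform bialgebra. Foissy [F1], building on Ronco [R] and Chapoton [C], showed that a graded connected bidendriform bialgebra is determined by its dimensions. Explicit Hopf self-dualities were later given by Vargas (see the account in [M]) and by Foissy and Patras [FP].

The first explicit isomorphism preserving the half-products and half-coproducts is due to Mlodecki [M], who extended a construction of Foissy [F2] for permutations. He builds a basis $\mathbb P$ of $\mathbf{WQSym}^*$ from red forests, a basis $\mathbb O$ of $\mathbf{WQSym}$ from blue forests, and an involution $w\mapsto\widehat w$ from bicolored forests. His main theorem states that $\mathbb P_w\mapsto\mathbb O_{\widehat w}$ is a bidendriform isomorphism.

We give a self-contained proof of this theorem, including the fact that $\mathbb P$ and $\mathbb O$ are bases. It rests on three simplifications.

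- We allow all packed 0/1 matrices. Transposition is then available, and the red and blue constructions become one construction.
- We factor a matrix once, instead of recording an iterated factorization in a forest. No bijection with forests is needed.
- We use no structure theorem and no description of free dendriform or brace algebras. The injectivity statement of Lemma 1 suffices, because the factorization already provides the right number of vectors.

The insertions $\blacktriangleright$ and $\blacktriangle$, the recursions defining the bases, and the involution are taken from [M]. So is the way total primitivity and independence are obtained by inserting maxima, which goes back to [F2]. Our algebra of matrices is a rectangular variant of one studied by Cheballah, Giraudo and Maurice [CGM]. Lemma 1 is the injectivity argument for Hopf modules [LS] applied twice, and is close in spirit to the two-stage proof of the generation theorem in [F1]. Lemma 2 is essentially due to Ronco [R], and we reprove it.

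Section 1 sets up the algebras. Section 2 factors matrices. Section 3 constructs the basis, and Section 4 deduces the isomorphism.

## 1. Background

### 1.1. Bidendriform bialgebras

We work over any field $K$ and write the axioms of [F1] in unital form. Let $H=K\epsilon\oplus H_+$ be graded, with $H_+$ in positive degrees. The space $H_+$ carries two half-products $\prec,\succ$, whose sum is the product, and $\epsilon$ is the unit of the product. For $v\in H_+$ we set $\epsilon\succ v=v\prec\epsilon=v$ and $\epsilon\prec v=v\succ\epsilon=0$. The dendriform axioms are, for $x,y\in H$ and $v\in H_+$,
$$
(v\prec x)\prec y=v\prec(xy),\qquad (x\succ v)\prec y=x\succ(v\prec y),\qquad x\succ(y\succ v)=(xy)\succ v. \tag{1}
$$

Two half-coproducts $\Delta_\prec,\Delta_\succ:H_+\to H_+\otimes H_+$ satisfy the dual axioms. For $v\in H_+$, put
$$
D_\prec v=v\otimes\epsilon+\Delta_\prec v,\qquad D_\succ v=\epsilon\otimes v+\Delta_\succ v,\qquad \Delta v=D_\prec v+D_\succ v.
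$$
Put also $\Delta\epsilon=\epsilon\otimes\epsilon$, and write $\Delta x=\sum x_{(1)}\otimes x_{(2)}$. The four compatibilities of a **bidendriform bialgebra** read
$$
D_\alpha(u*v)=\Delta(u)*D_\alpha(v)\qquad(u,v\in H_+;\ \ \alpha,*\in\{\prec,\succ\}). \tag{2}
$$
Here $(x\otimes y)*(x'\otimes y')$ means $xx'\otimes(y*y')$, except when $y=y'=\epsilon$, where it means $(x*x')\otimes\epsilon$.

An element of $H_+$ is **primitive** if it is killed by $\Delta_\prec+\Delta_\succ$, and **totally primitive** if it is killed by each of them. The corresponding subspaces are $\operatorname{Prim}(H)$ and $\operatorname{TPrim}(H)$.

**Lemma 1.** *The linear map $H\otimes H\otimes\operatorname{TPrim}(H)\to H_+$ given by $y\otimes x\otimes t\mapsto y\,(x\succ t)$ is injective.*

*Proof.* Let $x,y$ run through a homogeneous basis of $H$. For $t$ totally primitive, (2) gives
$$
D_\succ(x\succ t)=\sum x_{(1)}\otimes(x_{(2)}\succ t),\qquad D_\prec(x\succ t)=(x\succ t)\otimes\epsilon .
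$$
The first expression is $x\otimes t$ plus terms whose left factor has lower degree than $x$. By the second and (2), every linear combination $v$ of elements $x\succ t$ satisfies
$$
D_\prec(yv)=\sum y_{(1)}v\otimes y_{(2)} .
$$
This is $v\otimes y$ plus terms whose right factor has lower degree than $y$.

Suppose that $\sum_y y\,v_y=0$, where $v_y=\sum_x x\succ t_{x,y}$. If some $v_y$ is nonzero, choose such a $y$ of largest degree. Applying $D_\prec$ and taking the coefficient of $y$ in the right factor gives $v_y=0$, a contradiction. So every $v_y$ vanishes. The same argument with $D_\succ$ and the left factor shows that every $t_{x,y}$ vanishes. ∎

Given $p_1,\dots,p_g,q\in H_+$ and $0\le i<j\le g$, set
$$
L_{i,j}=p_{i+1}\prec(p_{i+2}\prec(\cdots\prec p_j)),\qquad G_{i,j}=((p_{i+1}\succ p_{i+2})\succ\cdots)\succ p_j ,
$$
and set $L_{i,i}=G_{i,i}=\epsilon$. The **braces** are
$$
B_j=\langle p_1,\dots,p_j;q\rangle=\sum_{i=0}^j(-1)^{j-i}\,L_{0,i}\succ q\prec G_{i,j}.
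$$

**Lemma 2.** *For $0\le k\le g$,*
$$
L_{0,k}\succ q=\sum_{j=0}^k B_j\prec L_{j,k}. \tag{3}
$$
*If $p_1,\dots,p_g,q$ are primitive, then $B_g$ is primitive and*
$$
\Delta L_{j,g}=\sum_{k=j}^g L_{k,g}\otimes L_{j,k}. \tag{4}
$$

*Proof.* By (1), the right side of (3) equals $\sum_i L_{0,i}\succ q\prec S_i$, where $S_i=\sum_{j=i}^k(-1)^{j-i}G_{i,j}L_{j,k}$. Clearly $S_k=\epsilon$. For $i<k$, split each product in $S_i$ into its two halves. By (1), $G_{i,j}\succ L_{j,k}=G_{i,j+1}\prec L_{j+1,k}$ for $j<k$, so the sum telescopes. The end terms $\epsilon\prec L_{i,k}$ and $G_{i,k}\succ\epsilon$ vanish, so $S_i=0$. This proves (3).

Put $\delta v=\Delta v-v\otimes\epsilon$. For $p$ primitive and $x\in H$, summing (2) over $\alpha$ gives
$$
\delta(p\prec x)=\sum x_{(1)}\otimes(p\prec x_{(2)}),\qquad \delta(x\succ p)=\sum x_{(1)}\otimes(x_{(2)}\succ p).
$$
The first formula yields (4) by descending induction on $j$. Now assume inductively that $B_j$ is primitive for $j<g$, and apply $\delta$ to (3) with $k=g$:
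$$
\sum_{k=0}^g L_{k,g}\otimes(L_{0,k}\succ q)=\delta B_g+\sum_{j<g}\ \sum_{k=j}^g L_{k,g}\otimes(B_j\prec L_{j,k}).
$$
Expanding the left side by (3) and cancelling leaves $\epsilon\otimes B_g=\delta B_g$. So $B_g$ is primitive. ∎

### 1.2. Packed diagrams

A **diagram** is a finite set of points of the plane, considered up to the relative order of its columns and of its rows. Equivalently, it is a 0/1 matrix with no zero row or column. Its **size** is its number of points. We write $\epsilon$ for the empty diagram, $1$ for a single point, and $w^t$ for the diagram obtained from $w$ by exchanging the two coordinates. Transposition thus exchanges the top row and the last (rightmost) column.

From now on, $H$ is the vector space with basis the diagrams, graded by size. Each $H_n$ is finite dimensional.

A **shuffle** of $u$ and $v$ is obtained by putting all rows of $v$ above those of $u$ and interleaving the columns of $u$ and $v$. Let $u\prec v$, respectively $u\succ v$, be the sum of the shuffles whose last column comes from $u$, respectively $v$.

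A **cut** of $w$ is a vertical line through no point which separates no two points of the same row. It yields the tensor (left part) $\otimes$ (right part), where a part may be empty. Let $D_\prec w$, respectively $D_\succ w$, be the sum over the cuts having the top row in the left, respectively right, part.

**Lemma 3.** *These operations make $H$ a bidendriform bialgebra.*

*Proof.* Sorting the shuffles of three diagrams by the origin of the last column gives (1). Sorting double cuts by the part containing the top row gives the dual axioms.

A shuffle of $u$ and $v$ together with a cut amounts to a cut of $u$, a cut of $v$, a shuffle of the two left parts and a shuffle of the two right parts. The top row is that of $v$. The last column lies in the right part unless that part is empty. This gives (2). ∎

### 1.3. WQSym and its dual

A **packed word** is a word whose set of letters is $\{1,\dots,m\}$ for some $m\ge0$. We identify it with the diagram $\{(i,w_i)\}$. So **words** are the diagrams with one point in each column. Their transposes, with one point in each row, are called **cowords**.

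We use the presentation of the structure of [NT] in which the main theorem of [M] is stated. It involves the basis $(\mathbb Q_w)$ of $\mathbf{WQSym}$ from [BZ] and the dual basis $(\mathbb R_w)$ of $\mathbf{WQSym}^*$.

- In the basis $\mathbb R$, the product shuffles $u$ with $v$ shifted above it, and is split by the origin of the last letter. The coproduct deconcatenates without separating equal letters, and is split by the side receiving the maximum.
- In the basis $\mathbb Q$, the product concatenates $u$ and $v$ and interleaves their sets of values, without ties. It is split by the origin of the maximum. The coproduct separates small values from large values, and is split by the side receiving the last letter.

In each case $\prec$ corresponds to the left factor. These are the rules of Section 1.2 under the identifications
$$
\mathbb R_w=w,\qquad \mathbb Q_w=w^t .
$$
Hence $\mathbf{WQSym}^*$ is the sub-bialgebra of $H$ spanned by words, and $\mathbf{WQSym}$ is the one spanned by cowords.

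## 2. Decompositions of packed diagrams

### 2.1. Decomposition through the top row

Let $u/v$ be the diagram in which $u$ lies strictly above and strictly to the left of $v$. This operation is associative, and $(u/v)^t=v^t/u^t$. A nonempty diagram is **irreducible** if it is not of the form $u/v$ with $u,v\neq\epsilon$. Splitting at all possible places gives the unique factorization of a diagram into irreducibles.

For $v\neq\epsilon$, define $a\blacktriangleright v$ by placing $a$ in new columns to the left of $v$ and in new rows immediately below the top row of $v$. Put $d\mathbin{\blacktriangle}v=(d^t\blacktriangleright v^t)^t$. Thus $d$ is placed in new rows below $v$ and in new columns immediately before the last column of $v$. For instance, $12\blacktriangleright11=1233$ and $12\mathbin{\blacktriangle}11=3123$.

Comparing the positions of the blocks gives
$$
\begin{aligned}
a\blacktriangleright(x\blacktriangleright v)&=(a/x)\blacktriangleright v, &\qquad a\blacktriangleright(v/b)&=(a\blacktriangleright v)/b,\\
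a\blacktriangleright(d\mathbin{\blacktriangle}v)&=d\mathbin{\blacktriangle}(a\blacktriangleright v), & a\blacktriangleright1&=a\mathbin{\blacktriangle}1 .
\end{aligned}\tag{5}
$$

In a factorization $w=a\blacktriangleright v$, call the set of points of $a$ a **head** of $w$. Equivalently, a head is a subset avoiding the top row, which lies strictly left of all other points and strictly above all other points outside the top row.

A nonempty diagram is **headless** if its only head is empty, and **prime** if it is irreducible and headless. In the terms of [M], a word $w$ is red-irreducible when $w$ is prime, and blue-irreducible when $w^t$ is prime.

**Lemma 4.** *Let $w\neq\epsilon$.*

1. *There is a unique factorization $w=a\blacktriangleright c$ with $c$ headless. Moreover, $w$ is irreducible if and only if $c$ is.*
2. *There is a unique factorization $w=(a\blacktriangleright c)/b$ with $c$ prime. Moreover, $w$ is irreducible if and only if $b=\epsilon$.*

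*Proof.* A head consists of the first few columns, so the heads are nested. If $A$ is a head with complement $c$, the heads containing $A$ are the unions of $A$ with a head of $c$. So $c$ is headless exactly when $A$ is the largest head.

If $c$ is reducible, so is $w$, by (5). Conversely, let $w=x/y$ with $x,y\neq\epsilon$. Then $x$ contains the top row, and hence contains $A$, which lies to the left of the points of that row. So $c$ contains $y$ and meets $x$, and $c$ is reducible. This proves the first item. The second follows by applying the first to the first irreducible factor of $w$. ∎

### 2.2. Decomposition through the last column

A **core** is a diagram $z$ such that both $z$ and $z^t$ are prime.

**Lemma 5.** *The primes other than $1$ are exactly the diagrams $d\mathbin{\blacktriangle}z$ with $d$ arbitrary and $z\neq1$ a core. This expression is unique.*

*Proof.* By the transpose of Lemma 4(1), the irreducible diagrams are uniquely of the form $d\mathbin{\blacktriangle}z$ with $z^t$ prime. We determine when such a diagram is headless. By (5), it is not headless if $z$ has a nonempty head, or if $z=1$ and $d\ne\epsilon$.

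It remains to treat the case of a core $z\neq1$. Some point $q$ of $z$ lies in exactly one of the top row and the last column, since otherwise $z=x\blacktriangleright1$ with $x\ne\epsilon$. A head $A$ of $d\mathbin{\blacktriangle}z$ avoids both the top row and the last column, so $q\notin A$.

If $q$ is in the top row, then $A$ is to its left and $d$ is to its right. If $q$ is in the last column, then $A$ is above it and $d$ is below it. In both cases $A$ avoids $d$. So $A$ is a head of $z$, and is empty. ∎

## 3. Bases for totally primitive elements

### 3.1. Inserting a top row

For $w\neq\epsilon$, let $w^-$ be $w$ with its top row deleted. The **profile** of $w$ is a string with one symbol for each column:

- $0$ if the column does not meet the top row;
- $\circ$ if its only point is in the top row;
- $\bullet$ if it has a point in the top row and at least one other point.

Let $I$ be such a string, and let $x$ be a diagram with one column for each symbol of $I$ other than $\circ$. There is a unique diagram $\phi_I(x)$ with profile $I$ such that $\phi_I(x)^-=x$. We also set $\phi_I(x)=x$ when $I$ consists only of zeros. The linear extension of $\phi_I$ is injective.

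### 3.2. The basis $P$

**Definition 6.** Put $P_\epsilon=\epsilon$. Using Lemma 4, define $P_w$ by induction on size:
$$
P_{u/v}=P_v\prec P_u\qquad\text{for $v$ irreducible,} \tag{6}
$$
$$
P_{(a_1/\cdots/a_g)\blacktriangleright c}=\langle P_{a_1},\dots,P_{a_g};P_c\rangle\qquad\text{for $c$ prime and all $a_i$ irreducible,} \tag{7}
$$
$$
P_c=\phi_I(P_{c^-})\qquad\text{for $c$ prime with profile $I$.} \tag{8}
$$

Rules (6) and (7) are tautologies when $u=\epsilon$ or $g=0$. By induction, every diagram occurring in $P_w$ has the same size and number of columns as $w$, so (8) makes sense. Likewise, every such diagram is a word if $w$ is a word, and a coword if $w$ is a coword. For a packed word $w$, we may therefore set
$$
\mathbb P_w=P_w\in\mathbf{WQSym}^*,\qquad \mathbb O_w=P_{w^t}\in\mathbf{WQSym}.
$$

These are the elements defined in [M, Section 3]. Indeed, on words, $\phi_I$ inserts new maxima. On cowords, read through transposition, it appends a last letter, which is new ($\circ$) or repeated ($\bullet$). Rules (6)–(8) then become the defining recursions of $\mathbb P$ and $\mathbb O$. The red or blue forest used there as an index records the successive applications of these rules to $w$.

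**Lemma 7.** *The element $P_c$ is totally primitive for every prime $c$. For every diagram $w$,*
$$
\Delta P_w=\sum_{w=u/v}P_u\otimes P_v . \tag{9}
$$

*Proof.* We use induction on size. For a diagram which is irreducible but not prime, (9) follows from (7) and the primitivity of braces. For a reducible diagram, it follows from (6) and (4). It remains to prove total primitivity for a prime $c$.

Write the profile of $c$ as $I=I'I''$, with $I'$ and $I''$ nonempty and $I'$ of length $j$. Let $\Delta_j$ be the part of $\Delta$ in which the left factor has $j$ columns. All diagrams in $P_c$ have profile $I$, so their cuts after column $j$ all contribute to the same half-coproduct. It is therefore enough to show that $\Delta_jP_c=0$.

If both $I'$ and $I''$ contain a nonzero symbol, the top row forbids such a cut. Otherwise,
$$
\Delta_jP_c=(\phi_{I'}\otimes\phi_{I''})\,\Delta_kP_{c^-},
$$
where $k$ counts the symbols of $I'$ other than $\circ$. By induction this vanishes unless $c^-=u/v$, where $u$ has $k$ columns. In that case:

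- if $I'$ consists of zeros, then $c=u\blacktriangleright\phi_{I''}(v)$ with $u\neq\epsilon$;
- if $I''$ consists of zeros, then $c=\phi_{I'}(u)/v$ with $v\neq\epsilon$.

Both are impossible, since $c$ is prime. ∎

Let $T$ be the span of the $P_c$ with $c$ prime.

**Theorem 8.** *The $P_w$ form a basis of $H$. The map $H\otimes T\otimes H\to H_+$ given by $x\otimes t\otimes y\mapsto x\succ t\prec y$ is bijective.*

*Proof.* For $w=(a\blacktriangleright c)/b$ as in Lemma 4(2), put
$$
F_w=P_b\,(P_a\succ P_c),\qquad E_w=P_a\succ P_c\prec P_b .
$$
We show by induction on $n\ge1$ that each of the families $F$, $E$, $P$, restricted to diagrams of size $n$, is a basis of $H_n$. This gives both claims. Each family has $\dim H_n$ members, so either independence or spanning suffices.

*The $F_w$ are independent.* Consider the $P_c$ with $c$ prime of size at most $n$. Those with different profiles have disjoint supports. Those with the same profile $I$ are the images under $\phi_I$ of distinct elements $P_{c^-}$, which are independent by induction. So these $P_c$ are independent, and they are totally primitive by Lemma 7. The $P_u$ of degree less than $n$ are also independent. Lemma 1 now gives the independence of the $F_w$.

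*The $E_w$ span.* Since the $F_w$ form a basis, $H_n$ is spanned by the $P_c=E_c$ and by half-products of elements of positive degree less than $n$. By induction, such a factor is a combination of elements $x\succ t\prec y$ with $t\in T$. By (1),
$$
(x\succ t\prec y)\prec u=x\succ t\prec(yu),\qquad u\succ(x\succ t\prec y)=(ux)\succ t\prec y. \tag{10}
$$
The outer factors on the right have degree less than $n$. Expanding them in the basis $P$ gives combinations of the $E_w$.

*The $P_w$ span.* Factor $a=\ell_g/\cdots/\ell_1$ into irreducibles, and take $p_i=P_{\ell_i}$ and $q=P_c$ in Lemma 2. Then $P_a=L_{0,g}$ by (6). So (3), (7) and (1) give
$$
E_w=\sum_{j=0}^g P_{(\ell_1/\cdots/\ell_j)\blacktriangleright c}\prec(L_{j,g}P_b).
$$
Each $L_{j,g}P_b$ has degree less than $n$. Expanding it in the basis $P$ and applying (6) puts $E_w$ in the span of the family $P$. ∎

**Corollary 9.** *The $P_w$ with $w$ irreducible form a basis of $\operatorname{Prim}(H)$, and those with $w$ prime form a basis of $\operatorname{TPrim}(H)$. The families $\mathbb P$ and $\mathbb O$ are bases of $\mathbf{WQSym}^*$ and $\mathbf{WQSym}$, and they contain the corresponding bases of primitive and totally primitive elements.*

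*Proof.* The statement on $\operatorname{Prim}(H)$ follows from (9). Since the $F_w$ span $H_+$, the injective map of Lemma 1 is already onto when restricted to $H\otimes H\otimes T$. Hence $T=\operatorname{TPrim}(H)$. Finally, the $P_w$ indexed by words are independent and lie in $\mathbf{WQSym}^*$, so they span it degree by degree. The same holds for cowords. ∎

## 4. Isomorphism between WQSym and its dual

### 4.1. From maps on primes to morphisms

Let $\mu$ be a size-preserving map from primes to primes. Extend it to all diagrams by
$$
\mu(\epsilon)=\epsilon,\qquad \mu\big((a\blacktriangleright c)/b\big)=\big(\mu(a)\blacktriangleright\mu(c)\big)/\mu(b)\quad\text{for $c$ prime}. \tag{11}
$$
This extension preserves irreducibility by Lemma 4. It satisfies $\mu(u/v)=\mu(u)/\mu(v)$ by induction on the size of $u$.

**Proposition 10.** *The linear map $P_w\mapsto P_{\mu(w)}$ is a bidendriform endomorphism of $H$.*

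*Proof.* By Theorem 8, we can define a graded linear map $M$ by induction on degree:
$$
M(\epsilon)=\epsilon,\qquad M(x\succ P_c\prec y)=M(x)\succ P_{\mu(c)}\prec M(y)\quad\text{for $c$ prime}.
$$
The products $yu$ and $ux$ in (10) have smaller degree than the whole expression. So (10) shows, by induction on degree, that $M$ preserves both half-products.

Consider the elements $v\in H_+$ such that $D_\alpha Mv=(M\otimes M)D_\alpha v$ for both values of $\alpha$. They form a subspace which contains $T$, by Lemma 7, and is stable under half-products, by (2). By Theorem 8 this subspace is $H_+$. So $M$ preserves both half-coproducts.

Finally, $M(P_w)=P_{\mu(w)}$ holds for primes by definition. It follows for all $w$, because (6) and (7) involve only half-products, and $\mu$ respects the factorizations used there. ∎

### 4.2. An involution on diagrams

Define $\theta$ by induction on size. On primes, using Lemma 5, put
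$$
\theta(1)=1,\qquad\theta(d\mathbin{\blacktriangle}z)=\theta(d)\mathbin{\blacktriangle}z^t\quad\text{for a core $z\neq1$}. \tag{12}
$$
On other diagrams, use (11). In other words, $\theta$ transposes each core and keeps the way the cores are assembled.

**Lemma 11.** *The map $\theta$ is a size-preserving involution. It sends primes to primes and exchanges words with cowords.*

*Proof.* Transposition preserves the cores other than $1$. So the right sides of (12) and (11) are again the unique factorizations of Lemmas 5 and 4. Hence primes go to primes, and $\theta^2$ is the identity by induction on size.

The operations $/$, $\blacktriangleright$ and $\blacktriangle$ never merge rows or columns. So their result is a word exactly when both arguments are words, and likewise for cowords. The last claim follows by induction. ∎

For a packed word $w$, let $\widehat w=\theta(w)^t$, which is again a packed word. Transposing (11) and (12) gives
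$$
\widehat{u/v}=\widehat v/\widehat u,\qquad \big(a\blacktriangleright(d\mathbin{\blacktriangle}z)\big)^{\wedge}=\widehat a\mathbin{\blacktriangle}(\widehat d\blacktriangleright z), \tag{13}
$$
where $z$ is a core, and $d=\epsilon$ if $z=1$. These rules determine $\widehat w$, and with (5) they show that $w\mapsto\widehat w$ is an involution.

This is the involution of [M, Section 4.3]. There, recoloring the edges of the bicolored forest of $w$ exchanges $\blacktriangleright$ and $\blacktriangle$ at each node and keeps the labels $z$. The recolored forest is then read with its trees in the opposite order. This is exactly (13). (The displayed formula for the recoloring in the arXiv text also reverses the list of trees. We follow its description in words and its tables, where for example $\widehat{2341}=4123$.)

### 4.3. Main theorem

**Theorem 12** (Mlodecki). *The families $(\mathbb P_w)$ and $(\mathbb O_w)$ are bases, and the linear map*
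$$
\Sigma:\mathbf{WQSym}^*\longrightarrow\mathbf{WQSym},\qquad \Sigma(\mathbb P_w)=\mathbb O_{\widehat w},
$$
*is an isomorphism of bidendriform bialgebras.*

*Proof.* The families are bases by Corollary 9. By Proposition 10 and Lemma 11, the map $P_w\mapsto P_{\theta(w)}$ is an involutive bidendriform automorphism of $H$ which exchanges $\mathbf{WQSym}^*$ and $\mathbf{WQSym}$. Since $P_{\theta(w)}=\mathbb O_{\widehat w}$ for every packed word $w$, its restriction to $\mathbf{WQSym}^*$ is $\Sigma$. ∎

**Example 13.** The word $212=1\mathbin{\blacktriangle}11$ is prime, and $\widehat{212}=1\blacktriangleright11=122$. Rule (8) gives $\mathbb P_{212}=\mathbb R_{212}$. It also gives $\mathbb O_{122}$, by appending the letter $2$ to each term of $\mathbb O_{12}=\mathbb Q_{12}-\mathbb Q_{21}$. Thus
$$
\Sigma(\mathbb R_{212})=\mathbb Q_{122}-\mathbb Q_{212},
$$
in agreement with the table in [M].

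## Conclusion

The proof also gives the other isomorphisms of [M, Section 4.1]. Let $\mu$ be any size-preserving bijection from prime words to prime cowords, extended by the identity on the remaining primes. By Lemma 4, its extension (11) maps words bijectively onto cowords. Proposition 10 then gives a bidendriform isomorphism $\mathbf{WQSym}^*\to\mathbf{WQSym}$.

The $P_w$ have integer coefficients which do not depend on $K$, and they form a basis modulo every prime number. The transition matrices therefore have determinant $\pm1$. Consequently, Theorem 12 holds over $\mathbb Z$, and hence over every commutative ring.
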